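\documentclass[envcountsame]{llncs}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[T1]{fontenc}
\DeclareMathOperator{\tow}{tow}
\newcommand{\G}{{\cal G}}
\newcommand{\clm}[2]{\medskip\noindent{\bf Claim #1.} {\em #2}\par\smallskip\noindent}

\title{Clique-Width is the Limit of CMSO Tractability for Definable Hereditary Graph Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A graph class is finitely defined if it is characterized by finitely many forbidden induced subgraphs. On a class of bounded clique-width, every property of vertex-labelled graphs expressible in counting monadic second-order logic (CMSO) can be tested in polynomial time. We prove the converse for all finitely defined classes and, more generally, for all hereditary classes definable in CMSO. If such a class has unbounded clique-width, then some CMSO property cannot be tested on it even in quasi-polynomial time, unless NP has circuits of quasi-polynomial size. We assume nothing about the rate at which the clique-width grows, and a single property works for all finitely defined classes. The result follows from an unconditional theorem: fixed formulas define all $m$-vertex graphs inside one member of the class with at most $m^{\log m}$ vertices.
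\end{abstract}

\section{Introduction}\label{sec:intro}

A long series of papers asks which hereditary graph classes have bounded clique-width; see the survey~\cite{DJP19}. Brandst\"adt, Dabrowski, Huang and Paulusma classified the $H$-free split graphs~\cite{BDHP16} and the $H$-free chordal graphs~\cite{BDHP17}, each up to two cases. There are similar classifications for $H$-free bipartite graphs~\cite{DP16b} and for $(H_1,H_2)$-free graphs~\cite{DP16}. The main motivation is algorithmic, since a bound on the clique-width makes a large family of problems polynomial-time solvable at once.

This leaves a basic question. Do such classifications find \emph{all} the classes on which that family of problems is tractable? Unboundedness is usually proved by encoding walls, and an efficient encoding also proves hardness. However, no general reason was known why a class of unbounded clique-width, given by finitely many forbidden induced subgraphs, should contain an efficient encoding of anything. In this paper we prove that it always does.

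\medskip\noindent
{\bf Terminology.}
A class is \emph{hereditary} if it is closed under vertex deletion. It is \emph{finitely defined} if it consists of the graphs with no induced subgraph in some fixed finite set. A \emph{labelled} graph is a graph together with a fixed number of vertex subsets, its \emph{labels}. Formulas of \emph{counting monadic second-order logic} (CMSO) quantify over vertices and sets of vertices. They can test equality, adjacency, membership in a set or a label, and whether the size of a set is divisible by a fixed integer. A class is \emph{definable} if it consists of the graphs satisfying some CMSO sentence. Finitely defined classes are definable, and so are the $H$-free bipartite, chordal, perfect and even-hole-free graphs, for every $H$. A function is \emph{quasi-polynomial} if it is at most $2^{(\log n)^{O(1)}}$. Logarithms are to base~$2$.

\medskip\noindent
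{\bf Known Results.}
The following theorem combines the work of Courcelle, Makowsky and Rotics with the approximation algorithm of Oum and Seymour (see~\cite{CE12} for the version with counting).

\begin{theorem}[\cite{CMR00,OS06}]\label{thm:cmr}
Let $\G$ be a class of bounded clique-width. Every CMSO sentence can be tested in polynomial time on labelled graphs from~$\G$.
\end{theorem}

The converse fails for hereditary classes in general, because the width may grow extremely slowly with the number of vertices. This was observed by Makowsky and Mari\~no~\cite{MM03}, who also proved hardness results for classes of unbounded tree-width closed under topological minors. Kreutzer and Tazari~\cite{KT10} proved a lower bound for classes closed under subgraphs, for the logic with edge-set quantification. Ganian et al.~\cite{GHLORS14} did so for labelled graphs without edge-set quantification, under the non-uniform Exponential Time Hypothesis. Both results require the tree-width to exceed a power of $\log n$ for a sufficiently dense set of sizes~$n$. Lozin and Razgon~\cite{LR22} characterized the finitely defined classes of bounded tree-width. None of these results covers dense classes such as split graphs.

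For an arbitrary class of unbounded clique-width, Courcelle and Oum~\cite{CO07} showed that fixed CMSO formulas define arbitrarily large grids in labelled members of the class. This gives undecidability of satisfiability. It gives no lower bound on running time, as the graph that hosts a grid may be enormously larger than the grid.

\medskip\noindent
{\bf Our Results.}
Our main result is the following dichotomy.

\begin{theorem}\label{thm:main}
Assume that NP does not have circuits of quasi-polynomial size. For a definable hereditary class $\G$, the following are equivalent:
\begin{itemize}
\item[$\bullet$] $\G$ has bounded clique-width;
\item[$\bullet$] every CMSO sentence can be tested in polynomial time on labelled graphs from~$\G$;
\item[$\bullet$] every CMSO sentence can be tested in quasi-polynomial time on labelled graphs from~$\G$.
\end{itemize}
Moreover, there is one sentence that cannot be tested in quasi-polynomial time on any finitely defined class of unbounded clique-width.
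\end{theorem}

The assumption follows from the non-uniform Exponential Time Hypothesis. By Theorem~\ref{thm:main}, every classification of clique-width for definable hereditary classes, including all those above, is also a complexity classification.

The theorem applies where bounds based on growth do not. For example, (theta, triangle)-free graphs form a definable hereditary class of unbounded clique-width~\cite{ST21}, although their tree-width is $O(\log n)$~\cite{ACHS22}. Problems such as {\sc Independent Set} are therefore polynomial on this class. Under our assumption, some fixed CMSO property is not even quasi-polynomial on it.

We derive Theorem~\ref{thm:main} from an unconditional statement. Formulas $\nu(x)$ and $\varepsilon(x,y)$ \emph{define} a graph $H$ in a labelled graph if the vertices satisfying~$\nu$, with adjacency given by~$\varepsilon$, form a copy of~$H$.

\begin{theorem}\label{thm:encode}
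Let $\G$ be a definable hereditary class of unbounded clique-width. There are CMSO formulas $\nu,\varepsilon$ such that, for every sufficiently large~$m$, some labelled graph $G_m$ from $\G$ with at most $m^{\log m}$ vertices has distinct vertices $e_{st}$ $(1\le s,t\le m)$ with the following property. For every graph $H$ on $\{1,\ldots,m\}$, after adding the label $\{e_{st}\mid st\in E(H)\}$ to $G_m$, the formulas $\nu,\varepsilon$ define~$H$. The same formulas can be used for all finitely defined classes.
\end{theorem}

The proof does not look for a large grid. It looks for a long set $U$ that carries a definable linear order and is only slightly connected: connectivity equal to an iterated logarithm of $|U|$ is enough. Connectivity lets a formula compare the lengths of short intervals of~$U$, and nested counters extend this to long intervals. The main work is to find such a set in a \emph{small} member of~$\G$. We take a smallest member containing one and show that it is covered by few definably ordered sets. If it were large, then either one of these sets would give a smaller example, or a loosely attached piece could be replaced by a smaller piece.

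Section~\ref{sec:prelim} contains the preliminaries. In Section~\ref{sec:tracks} we construct the definable orders. In Section~\ref{sec:small} we prove the size bound, and in Section~\ref{sec:final} we deduce Theorems~\ref{thm:main} and~\ref{thm:encode}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. We write $X+v$ for $X\cup\{v\}$ and $X-v$ for $X\setminus\{v\}$. Let $\tow_0(x)=x$ and $\tow_{i+1}(x)=2^{\tow_i(x)}$.

\subsection{Clique-Width and Cut-Rank}

We use clique-width only through Theorem~\ref{thm:cmr} and Lemmas~\ref{lem:os} and~\ref{lem:mahl}, and refer to~\cite{DJP19} for its definition.

Let $A$ be the adjacency matrix of $G=(V,E)$ over the two-element field. For $X,Y\subseteq V$, let $A[X,Y]$ be the submatrix with rows $X$ and columns $Y$, and let $r(X,Y)$ be its rank. The \emph{cut-rank} of $S\subseteq V$ is $\rho(S)=r(S,V\setminus S)$. We need two standard facts of linear algebra.

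\begin{enumerate}[\bf F{a}ct 1.]
\item\label{fact:sub} $r(X_1,Y_1)+r(X_2,Y_2)\ge r(X_1\cap X_2,Y_1\cup Y_2)+r(X_1\cup X_2,Y_1\cap Y_2)$. In particular, the symmetric function $\rho$ is submodular.
\item\label{fact:jacobi} (Jacobi) Let $B$ be a non-singular matrix. Deleting a set $I$ of rows and an equally large set $J$ of columns leaves a non-singular matrix if and only if $B^{-1}[J,I]$ is non-singular.
\end{enumerate}

For $X,S\subseteq V$, each of the sums $\rho(X\cap S)+\rho(X\cup S)$ and $\rho(X\setminus S)+\rho(S\setminus X)$ is at most $\rho(X)+\rho(S)$. Also $\rho(X)\le\rho(X\cup S)+\rho(S\setminus X)$. Hence
\begin{equation}\label{eq:split}
\rho(X\cap S)+\rho(X\setminus S)\le\rho(X)+2\rho(S).
\end{equation}

A set $U\subseteq V$ is \emph{$j$-connected} if $\rho(S)\ge\min\{j,|U\cap S|,|U\setminus S|\}$ for all $S\subseteq V$. It is \emph{well-linked} if it is $|U|$-connected. Subsets of well-linked sets are well-linked.

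\begin{lemma}[\cite{OS06}]\label{lem:os}
A class has unbounded clique-width if and only if its members contain arbitrarily large well-linked sets.
\end{lemma}

To \emph{flip} two vertex sets, possibly equal, is to exchange the edges and non-edges between them. The half graph $H_t$ has vertices $a_1,\ldots,a_t,b_1,\ldots,b_t$ and edges $a_ib_l$ for $i\le l$. A \emph{flipped $H_t$} is obtained by flipping some pairs of the sets $\{a_1,\ldots,a_t\}$ and $\{b_1,\ldots,b_t\}$. The $i$th \emph{layer} of three disjoint $t$-vertex paths consists of their $i$th vertices. A \emph{flipped $3P_t$} is obtained from these paths by flipping some pairs of layers. M\"ahlmann characterized bounded shrub-depth by such obstructions. As bounded shrub-depth implies bounded clique-width, his theorem gives the following.

\begin{lemma}[\cite{Ma25}]\label{lem:mahl}
If a class has unbounded clique-width, then for every $t$ one of its members contains a flipped $H_t$ or a flipped $3P_t$ as an induced subgraph.
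\end{lemma}

\subsection{Replacing a Piece of a Graph}

The next lemma is the only place where we use the definability of~$\G$. It is the usual replacement argument (compare~\cite{BFLPST16,LRSZ18}), for cuts of small rank.

\begin{lemma}\label{lem:replace}
Let $\G$ be a definable class, and let $\Phi$ be a finite set of CMSO formulas over a fixed set of labels. For each $k\ge1$, the pairs $(G,S)$, where $G$ is a labelled graph from $\G$ and $\rho(S)\le k$, can be divided into at most $D(k)$ \emph{types} so that the following hold.
\begin{enumerate}[(i)]
\item If $(G,S)$ and $(G',S')$ have the same type, then $S$ can be replaced in $G$ by a copy of $S'$ to give a labelled graph from $\G$. This preserves the truth of every formula of $\Phi$ whose free variables take values outside~$S$. A label that is disjoint from $S$ is also disjoint from~$S'$.
\item There is an $h$ with $D(k)\le\tow_h(k)$ for all large~$k$. If $\G$ is finitely defined, then $h$ depends only on~$\Phi$.
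\end{enumerate}
\end{lemma}

\begin{proof}
Colour the vertices of $S$ with at most $2^k$ colours according to their neighbourhoods outside~$S$. Let $q\ge1$ bound the quantifier rank of the formulas in $\Phi$ and of the sentence defining~$\G$. The type of $(G,S)$ is the set of sentences of quantifier rank at most $q$, using only the moduli in these formulas, that hold in the coloured labelled graph $G[S]$. There are $2^{O(k)}$ atomic formulas in $q$ variables, and each quantifier costs one further exponential. This gives the bound on $D(k)$.

To replace $S$, give each vertex of $S'$ the outside neighbours that its colour had in~$G$. The old and new graphs are obtained by the same quantifier-free formula from the disjoint union of $G-S$, suitably labelled, with $G[S]$ and $G'[S']$ respectively. The sentences of rank at most $q$ that hold in a disjoint union are determined by those that hold in its two parts~\cite{CE12}. This proves~(i).

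Suppose $\G$ is defined by forbidden induced subgraphs with at most $s$ vertices. We then choose $q$ for $\Phi$ alone, and add to the type the set of coloured induced subgraphs of $G[S]$ with at most $s$ vertices. A forbidden subgraph of the new graph would give one of~$G$. The added information takes at most $\tow_3(k)$ values when $k$ is large.\qed
\end{proof}

\section{Linkages and Tracks}\label{sec:tracks}

\subsection{Linkages}

Let $X,Y,Z$ be pairwise disjoint vertex sets. We call $(X,Y,Z)$ a \emph{linkage} if $A[X\cup Z,Y\cup Z]$ is square and non-singular. In this case $|X|=|Y|$, we call this number the \emph{order} of the linkage, and we say that $X$ and $Y$ are \emph{linked}. A linkage is \emph{minimal} if $Z$ cannot be replaced by a proper subset. It remains a linkage in every induced subgraph that contains it.

A matrix $A[I,J]$ is square and non-singular exactly when each non-empty subset of $I$ contains an odd number of neighbours of some vertex of $J$, and the same holds with $I$ and $J$ exchanged. So all these notions are expressible in CMSO.

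The next lemma is a determinantal form of the linking theorem for cut-rank~\cite{Ou05}. We include the short proof.

\begin{lemma}\label{lem:link}
A set $U$ is $j$-connected if and only if every two disjoint subsets of $U$ of the same size at most $j$ are linked.
\end{lemma}

\begin{proof}
Let $(X,Y,Z)$ be a linkage and $X\subseteq S\subseteq V\setminus Y$. Delete from its matrix the rows in $Z\setminus S$ and the columns in $Z\cap S$. The rank drops by at most $|Z|$, so $\rho(S)\ge|X|$. This proves sufficiency.

For necessity we prove the following by induction on $|W|$. Let $|X|=|Y|$, where $X$ and $Y$ may now intersect, and let $W$ be disjoint from both. If $r(X\cup L,Y\cup R)\ge|X|$ for every partition $(L,R)$ of $W$, then $A[X\cup Z,Y\cup Z]$ is non-singular for some $Z\subseteq W$.

This is clear if $W=\emptyset$, so let $v\in W$. We are done if the hypothesis holds for $(X,Y,W-v)$ or for $(X+v,Y+v,W-v)$. Otherwise there are partitions $(L_1,R_1)$ and $(L_2,R_2)$ of $W-v$ with
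$$r(X\cup L_1,Y\cup R_1)\le|X|-1,\qquad r(X\cup L_2+v,\,Y\cup R_2+v)\le|X|.$$
By Fact~\ref{fact:sub}, one of the partitions $(L_1\cap L_2,\,R_1\cup R_2+v)$ and $(L_1\cup L_2+v,\,R_1\cap R_2)$ of $W$ violates the hypothesis.\qed
\end{proof}

A minimal linkage of order $i$ behaves like a union of $i$ paths. To make this precise, let $B=A[X\cup Z,Y\cup Z]$ and $C=B^{-1}[Z,Z]$. The \emph{digraph} of the linkage has vertex set $Z$ and an arc from $z$ to $z'$ whenever $C[z,z']=1$. By Fact~\ref{fact:jacobi}, this happens exactly when deleting row $z'$ and column $z$ from $B$ leaves a non-singular matrix. So the digraph is definable in CMSO from $X$, $Y$ and~$Z$.

\begin{lemma}\label{lem:poset}
A linkage is minimal if and only if its digraph is acyclic. In that case reachability partially orders $Z$, and $Z$ is a union of at most $|X|$ chains.
\end{lemma}

\begin{proof}
By Fact~\ref{fact:jacobi}, the linkage is minimal if and only if $C[Q,Q]$ is singular for every non-empty $Q\subseteq Z$. If the digraph is acyclic, each such matrix has a zero row. If $Q$ is the vertex set of a shortest directed cycle, possibly a loop, then $C[Q,Q]$ is a permutation matrix. This proves the first statement.

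Let $Q$ be an antichain. Let $L$ be the set of vertices outside $Q$ that are reachable from $Q$, and let $R=Z\setminus(Q\cup L)$. Every arc starting in $Q\cup L$ ends in $L$, so $B^{-1}[Q\cup L,Q\cup R]=0$. In a non-singular $n\times n$ matrix, the numbers of rows and columns of a zero submatrix sum to at most~$n$. Hence $|Z|+|Q|\le|X|+|Z|$, that is, $|Q|\le|X|$. Now apply Dilworth's theorem.\qed
\end{proof}

\subsection{Tracks}

A \emph{track} in a graph is a configuration of one of the three kinds below. Each kind comes with certain linearly ordered vertex sets, its \emph{lanes}.

\begin{enumerate}[(a)]
\item A minimal linkage $(X,Y,Z)$. Its lanes are the chains of $Z$ and the single vertices of $X\cup Y$.

\item Disjoint sets $P,Q$ such that the vertices of each set have pairwise distinct, nested neighbourhoods in the other. The lanes are the subsets of $P$ and the subsets of $Q$, ordered by inclusion of these neighbourhoods.

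\item Disjoint sets $P,Q,Q'$ that admit a colouring of their vertices and a symmetric relation $F$ on the colours, with loops allowed, such that:
\begin{itemize}
\item distinct colours have distinct $F$-neighbourhoods;
\item every colour occurs in $P$, exactly once in $Q$ and exactly once in $Q'$;
\item two vertices from different sets among $P,Q,Q'$ are adjacent if and only if their colours are related;
\item the pairs of vertices of $P$ on which adjacency disagrees with $F$ are the edges of a path with vertex set~$P$.
\end{itemize}
One end of the path is designated as its start. The lanes are the subsets of $P$, ordered along the path, and the subsets of $Q$ and of $Q'$, ordered by the first occurrence of their colours on the path.
\end{enumerate}

Tracks of kinds (b) and (c) have \emph{order}~$0$. By Lemma~\ref{lem:poset}, for $j\ge1$ a track of order at most $j$ is a union of at most $3j$ lanes.

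We describe a track by labelling its sets and, in kind~(c), its start. The three kinds use separate labels, and a further label marks a set~$U$. There is a CMSO sentence $\tau$ stating that the labels describe one track and that $U$ is a lane of it. There is also a CMSO formula that defines the order of $U$ whenever $\tau$ holds. We have seen this for kind~(a), and it is clear for kind~(b). In kind~(c), two vertices from different sets have the same colour exactly when they have the same neighbours in the third set. Thus the colouring, with colours represented by the vertices of $Q$, and the relation $F$ are first-order definable. The four conditions and the orders can then be expressed in CMSO.

A flipped $H_t$ is a track of kind~(b). A flipped $3P_t$ contains a track of kind~(c) with $|P|=t$. To see this, let $P$ be the first path and colour the vertices by their layers. Merge colours with the same $F$-neighbourhood, where $F$ records the flips. Then choose one vertex of each colour from the second path and one from the third.

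We need to be able to shorten a track.

\begin{lemma}\label{lem:shorten}
Let $T$ be a lane of a track in $G$, with $|T|\ge2$. For some vertex $v$, the graph $G-v$ has a track of the same order with a lane $T'\subseteq T$ such that $|T'|\ge(|T|-1)/2$.
\end{lemma}

\begin{proof}
In kind (a), let $z$ be a sink of the digraph. Row $z$ of $B^{-1}$ is non-zero but vanishes on $Z$, so $B^{-1}[z,x]=1$ for some $x\in X$. By Fact~\ref{fact:jacobi}, $(X-x+z,\,Y,\,Z-z)$ is a linkage, and it avoids~$x$. Its digraph has an arc from $z_1$ to $z_2$ if and only if $B^{-1}[\{z,z_1\},\{x,z_2\}]$ is non-singular. Since $C[z,z_2]=0$, this holds if and only if $C[z_1,z_2]=1$. So the new digraph is the old one with the sink $z$ deleted. Hence the new linkage is minimal and $T-z$ is a lane.

In kind (b), remove a vertex of $P$. At most one pair of vertices of $Q$ now have equal neighbourhoods in~$P$. If there is such a pair, remove one of its members. The result is a track, and $T$ loses at most one vertex.

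In kind (c), remove the last vertex of the path. If its colour no longer occurs in $P$, remove that colour and its vertices in $Q$ and~$Q'$. Colours that now have equal $F$-neighbourhoods differed only at the removed colour, so they come in pairs. Merge each pair into one colour. Keep one vertex of the merged colour in $Q$ and one in $Q'$, choosing a vertex of $T$ when possible. The result is a track in which at least $(|T|-1)/2$ vertices of $T$ remain.\qed
\end{proof}

\section{Finding a Connected Lane in a Small Graph}\label{sec:small}

Throughout this section, $\G$ is a definable hereditary class of unbounded clique-width. We apply Lemma~\ref{lem:replace} with $\Phi$ consisting of $\tau$ and the formula stating that two sets are linked. By Lemma~\ref{lem:link}, a set that is disjoint from the replaced piece stays $j$-connected if it was $j$-connected before.

An \emph{$(N,j)$-witness} is a graph $G\in\G$ together with a track of order at most $j$ and a lane $U$ of it, such that $|U|=N$ and $U$ is $j$-connected in~$G$.

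We first show how to extract a $j$-connected set from a set that no cut of small rank divides evenly. The argument amounts to choosing points in general position in the matroid of a tangle~\cite{RS91}.

\begin{lemma}\label{lem:general}
Let $a,j,N\ge1$ and let $T\subseteq V$ with $|T|\ge4aN^j$. Suppose that $\min\{|T\cap S|,|T\setminus S|\}\le a$ whenever $\rho(S)<j$. Then $T$ has a $j$-connected subset of size~$N$.
\end{lemma}

\begin{proof}
Call $S$ \emph{light} if $\rho(S)<j$ and $|T\cap S|\le a$. Call $U\subseteq T$ \emph{free} if $|U\cap S|\le\rho(S)$ for every light~$S$. Whenever $\rho(S)<j$, either $S$ or its complement is light, so free sets are $j$-connected. The empty set is free. It remains to extend a free set $U$ with $|U|<N$.

Call a light set $S$ \emph{tight} if $|U\cap S|=\rho(S)$. If $t\in T\setminus U$ and $U+t$ is not free, then $t$ lies in a tight set. Let $S$ and $S'$ be tight sets with $U\cap S=U\cap S'=I$. Since $U$ is free, $\rho(S\cap S')\ge|I|$. Submodularity gives $\rho(S\cup S')\le|I|<j$. More than $a$ vertices of $T$ lie outside $S\cup S'$, so this union is light, and hence tight.

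Thus, for each $I$, the tight sets meeting $U$ in $I$ together contain at most $a$ vertices of~$T$. There are at most $N^j$ possible sets~$I$. As $|T|>aN^j+N$, some vertex of $T\setminus U$ lies in no tight set.\qed
\end{proof}

\begin{lemma}\label{lem:exist}
For all $N,j\ge1$ there is an $(N,j)$-witness.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:os}, for each $K$ we can choose a smallest graph $G_K\in\G$ that has a well-linked set $W$ of size~$K$. Let $S$ be a vertex set of $G_K$ with $\rho(S)<j$. After complementing $S$ if necessary, we have $|W\cap S|<j$, and so $\rho(S\setminus W)\le2j$. By Lemma~\ref{lem:replace} and the choice of $G_K$, no set of the same type as $S\setminus W$ is smaller than it. There are finitely many types, so $|S|\le a$ for a number $a\ge 1$ that does not depend on~$K$.

The graphs $G_K$ have unbounded clique-width by Lemma~\ref{lem:os}. By Lemma~\ref{lem:mahl}, one of them has a track of order $0$ with a lane of size $4aN^j$. Apply Lemma~\ref{lem:general} to this lane.\qed
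\end{proof}

This proof gives no control over the size of the witness. The next lemma supplies it.

\begin{lemma}[Key Lemma]\label{lem:key}
Let $j\ge1$, $N\ge6j$ and $D=D(4j)$. There is an $(N,j)$-witness with fewer than $N^{(3j+3)(D+2)}$ vertices.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:exist} there is a witness. Choose one whose graph $G=(V,E)$ has as few vertices as possible, label $G$ with its track and its lane $U$, and put $R=N^{3j+3}$.

\clm{1}{$V$ is a union of at most $N^{2j+1}$ lanes of tracks of order at most~$j$.}
For every two disjoint non-empty subsets of $U$ of the same size at most $j$, fix a minimal linkage between them. There are at most $N^{2j}$ such pairs. These linkages and the given track together induce a graph in $\G$. By Lemma~\ref{lem:link} this graph is again a witness, so it is all of~$G$. It is covered by at most $3j(N^{2j}+1)\le N^{2j+1}$ lanes. This proves Claim~1.

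\clm{2}{Let $a\ge1$ be an integer and let $M\subseteq V$ with $|M|\ge Ra$. There is a set $S$ with $\rho(S)\le j$ such that $|M\cap S|>a$ and $|M\setminus S|>a$.}
Suppose not. By Claim~1, some lane $T\subseteq M$ has at least $aN^{j+2}$ vertices. By Lemma~\ref{lem:shorten}, some graph $G-v$ has a track of order at most $j$ with a lane $T'\subseteq M$ such that $|T'|\ge4aN^j$. A set of cut-rank less than $j$ in $G-v$ has cut-rank at most $j$ in $G$. Such a set or its complement therefore contains at most $a$ vertices of~$T'$. By Lemma~\ref{lem:general}, the lane $T'$ has a subset of size $N$ that is $j$-connected in $G-v$. This gives a smaller witness, a contradiction. This proves Claim~2.

\medskip
The \emph{terminals} are the vertices of $U$ and, if the given track is a linkage $(X,Y,Z)$, the vertices of $X\cup Y$. There are at most $N+2j$ terminals. Call $M\subseteq V$ \emph{loose} if it contains no terminal and $\rho(M)\le4j$.

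\clm{3}{Every loose set has at most $R^D$ vertices.}
Suppose two loose sets have the same type but different sizes. Using Lemma~\ref{lem:replace}, replace the larger by a copy of the smaller. The new graph lies in $\G$ and satisfies~$\tau$. The labels $U$, $X$ and $Y$ are unchanged, and $U$ is still $j$-connected. So we obtain a smaller witness, which is impossible. Hence loose sets have at most $D$ different sizes.

Let $M$ be loose with $|M|\ge R$. Apply Claim~2 with $a=\lfloor|M|/R\rfloor$. This divides $M$ into two parts, each with more than $|M|/R$ vertices. By~(\ref{eq:split}), their cut-ranks sum to at most $6j$, so one of them is loose. Starting from a loose set with more than $R^D$ vertices, we could do this $D$ times and obtain loose sets of $D+1$ different sizes. This proves Claim~3.

\medskip
Now suppose that $|V|\ge R^{D+2}$. Let $p=2(N+2j)+1$, and note that $p\le R$. We refine the partition $\{V\}$ until it has $p$ parts. While there are fewer than $p$ parts, the largest has at least $R^{D+1}$ vertices. By Claim~2 we can divide it, along a set of cut-rank at most $j$, into two parts that each have more than $R^D$ vertices. By~(\ref{eq:split}), each step increases the sum of the cut-ranks of the parts by at most~$2j$.

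At the end this sum is less than $2jp$. So more than $p/2>N+2j$ parts have cut-rank at most $4j$, and one of them contains no terminal. This part is loose and has more than $R^D$ vertices, contradicting Claim~3.\qed
\end{proof}

\section{Completing the Proofs of Theorems~\ref{thm:main} and~\ref{thm:encode}}\label{sec:final}

The exponent in Lemma~\ref{lem:key} is a tower of fixed height in $j$, so we must take $j$ very small. We compensate with nested binary counters, an idea that goes back to Stockmeyer~\cite{St74} (see also~\cite{FG04}).

\medskip\noindent
{\bf Proof of Theorem~\ref{thm:encode}.}
By Lemma~\ref{lem:replace}(ii), there is an $h\ge1$ such that
$$3(3j+3)(D(4j)+2)\le\tow_h(j)$$
for all large $j$. One value of $h$ serves for all finitely defined classes. The formulas that we construct depend only on~$h$.

Let $m$ be large. Let $n$ be the least power of two with $n\ge m$, and let $N=n^2$, so that $N\le m^3$. Let $j$ be the largest power of two with $\tow_h(j)\le\log m$. Then $j$ is large, $j\le n$ and $N\ge6j$. By Lemma~\ref{lem:key}, there is an $(N,j)$-witness $G_m$ with at most $m^{\log m}$ vertices. Label its track and its lane $U$, and identify $U$ with $\{0,\ldots,N-1\}$ in the definable order.

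Put $c=h+2$ and $b_i=\min\{\tow_i(j),n\}$ for $0\le i\le c$. These numbers are powers of two, and $b_i$ divides both $b_{i+1}$ and $N$. Also $b_0=j$ and $b_{i+1}\le2^{b_i}$. By the choice of $j$ we have $\tow_c(j)\ge\tow_{h+1}(2j)>m$, so $b_c=n$.

Divide $U$ into consecutive intervals of length $b_i$, called \emph{$i$-blocks}, and add a label marking the first element of each. Then membership in the same $i$-block is definable. For $i<c$, add another label $L_i$ that writes the number $t\bmod(b_{i+1}/b_i)$ in binary on the $t$th $i$-block. This number fits into $b_i$ bits.

\clm{1}{For $0\le i\le c$, congruence modulo $b_i$ on $U$ is defined by a CMSO formula that depends only on~$i$.}
We use induction on $i$. For $u\in U$, let $I(u)$ consist of the elements of its $0$-block up to and including~$u$. Then $|I(u)|=(u\bmod j)+1\le j$. Linked sets have equal size, and $U$ is $j$-connected. So Lemma~\ref{lem:link} shows that distinct elements $u,v$ are congruent modulo $b_0$ if and only if $I(u)$ and $I(v)$ are disjoint and linked.

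Next, $u$ and $v$ are congruent modulo $b_{i+1}$ if and only if they are congruent modulo $b_i$ and their $i$-blocks carry the same binary number. The second condition says that $L_i$ agrees on every pair of elements, one from each of the two blocks, that are congruent modulo~$b_i$. This proves Claim~1.

\medskip
We can now regard $U$ as an $n\times n$ array. Its rows are the $c$-blocks and its columns are the congruence classes modulo~$n$, and both are definable. Let $e_{st}$ be the element in row $s$ and column $t$, and add a label $\{e_{ss}\mid1\le s\le m\}$. The formula $\nu(x)$ says that $x$ has this label. The formula $\varepsilon(x,y)$ says that the element in the row of $x$ and the column of $y$ has the label $\{e_{st}\mid st\in E(H)\}$. These formulas define~$H$.\qed

\medskip\noindent
{\bf Proof of Theorem~\ref{thm:main}.}
The first condition implies the second by Theorem~\ref{thm:cmr}, and the second implies the third. Suppose that $\G$ has unbounded clique-width. Take $\nu,\varepsilon$ from Theorem~\ref{thm:encode}, and let $\varphi$ be the CMSO sentence stating that the graph they define is $3$-colourable. This sentence is the same for all finitely defined classes.

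Assume that $\varphi$ can be tested in quasi-polynomial time on labelled graphs from~$\G$. For each large $m$, convert the algorithm into a circuit and hard-wire the labelled graph~$G_m$. The only remaining inputs are the bits of the last label at the vertices $e_{st}$, and these are the entries of the adjacency matrix of~$H$. The circuit decides whether $H$ is $3$-colourable. Its size is quasi-polynomial in $m^{\log m}$, and hence in~$m$. Since {\sc $3$-Colouring} is NP-complete, every problem in NP has circuits of quasi-polynomial size, contrary to our assumption.\qed

\section{Future Work}\label{sec:future}

Our reduction is non-uniform and slightly superpolynomial. By choosing $j$ smaller and using more levels of counters, the exponent $\log m$ in Theorem~\ref{thm:encode} can be replaced by any fixed iterate of the logarithm. We do not know whether it can be made constant, or whether the graphs $G_m$ can be constructed efficiently. A polynomial-time construction would give Theorem~\ref{thm:main}, without its quasi-polynomial clauses, under the sole assumption that P${}\ne{}$NP.

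The hard sentence uses vertex labels and a parity predicate. It would be interesting to remove either. Finally, we ask whether a finitely defined class of unbounded clique-width can have clique-width $n^{o(1)}$ on its $n$-vertex members. For definable classes this does happen, as (theta, triangle)-free graphs show.

\end{document}
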